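\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\F{{\mathcal F}}
\def\NN{{\mathcal N}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\def\tr{\mathrm{tr}}
\def\dv{\mathrm{div}\,}
\def\TV{d_{\mathrm{TV}}}
\def\ds{\dot\sigma}
\def\dt{\dot\tau}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Independence of local magnetizations]{Joint independence of the local magnetizations of the Sherrington--Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
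At high temperature, any fixed number of local magnetizations of the Sherrington--Kirkpatrick model are asymptotically independent. Talagrand asked what happens when their number $n$ grows with the number $N$ of spins. We answer this question for every temperature and positive external field strictly inside the de Almeida--Thouless region. The joint law of $n$ magnetizations approaches the predicted product law in total variation if and only if $n=o(N)$. Moreover, all $N$ magnetizations can be coupled with iid variables so that the total squared error stays bounded as $N\to\infty$. Both results come from an approximate Gaussian integration by parts formula for the whole vector of effective fields, with an error that does not grow with $N$. We obtain it by combining translations and rotations of the coupling matrix so as to move one effective field at a time.
\end{abstract}

\maketitle

\section{Introduction}

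The replica symmetric theory of the Sherrington--Kirkpatrick (SK) model describes each spin as feeling a Gaussian effective field, with the fields at different sites independent \cite{MPV}. Talagrand made this precise for inverse temperatures $\beta<1/2$ \cite[Theorem 1.7.1]{Tal}. For each fixed $n$, he constructed independent standard Gaussians $z_1,\ldots,z_n$ such that the local magnetizations $m_i=\av{\sigma_i}$ of the $N$-spin system satisfy
\begin{equation}\label{eq:Tal}
\E\sum_{i=1}^n\big(m_i-\tanh(h+\beta\sqrt q\,z_i)\big)^2\le \frac{K(n)}{N}.
\end{equation}
Here $h$ is the external field and $q$ is the limiting overlap. In the same section he posed the research problem of finding an approximation result when $n=n(N)\to\infty$.

The cavity method suggests an obstruction at $n\approx\sqrt N$. If $n$ spins are removed, the remaining system exerts conditionally independent Gaussian fields on them. Restoring the interactions among the removed spins then shifts each field by about $\sqrt{n/N}$, for a total squared error of order $n^2/N$. To go further, one has to show that these shifts nearly preserve the joint law, even though they are not small.

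We show that this is the case. Inequality \eqref{eq:Tal} holds with $K(n)=Kn$ for all $n\le N$, with a single choice of $z_1,\ldots,z_N$. Thus the magnetization vector, whose length is of order $\sqrt N$, lies at bounded distance from a vector with iid coordinates. We also prove that any $o(N)$ magnetizations are asymptotically iid in total variation, and that this fails for any positive fraction of them. These statements hold in the entire interior of the replica symmetric phase at positive field, which was recently identified by Lopatto \cite{Lop}.

The proof does not remove $n$ spins. Instead, for each site we find an infinitesimal deformation of the disorder which shifts the effective field at that site and almost fixes all of the others. The obvious deformation adds a multiple of the magnetization vector to one row and column of the coupling matrix, but the other $N-1$ fields together respond to it as strongly as the intended one. We cancel their response by also \emph{rotating} the coupling matrix. Rotations are not symmetries of the hypercube, but they preserve the law of the disorder, and so the cost of this correction can be computed.

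\section{Main results}

Let $G$ be an $N\times N$ symmetric centered Gaussian matrix with $\E G_{ij}G_{kl}=(1_{i=k,j=l}+1_{i=l,j=k})/N$. The Gibbs measure on $\{-1,1\}^N$ is proportional to $e^{H}$, where
\[
H(\sigma)=\frac\beta2\,\sigma\cdot G\sigma+h\sum_{i=1}^N\sigma_i,\qquad \beta,h>0.
\]
The diagonal of $G$ does not affect this measure. We keep it so that the law of $G$ is invariant under orthogonal conjugation. Write $\av{\cdot}$ for the Gibbs average, and define the magnetizations and effective fields by
\[
m_i=\av{\sigma_i}=\tanh(h+Y_i),\qquad i=1,\ldots,N.
\]
With $Z$ a standard Gaussian, let $q\in(0,1)$ be the unique solution of $q=\E\tanh^2(h+\beta\sqrt qZ)$; see \cite[Proposition 1.3.8]{Tal}. Throughout, we assume the strict de Almeida--Thouless condition
\begin{equation}\label{eq:AT}
\alpha:=\beta^2\,\E\cosh^{-4}(h+\beta\sqrt qZ)<1 .
\end{equation}
The free energy is replica symmetric exactly when $\alpha\le1$, by \cite{Lop,Ton}.

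We use $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, and $\|\cdot\|_{\mathrm{op}}$ for the operator norm. The quadratic Wasserstein distance $W_2$ is taken with respect to the unnormalized Euclidean norm, and $\TV(\mu,\mu')=\sup_S|\mu(S)-\mu'(S)|$.

\subsection{Independence of the magnetizations}

Let $\mu_{N,n}$ be the law of $(Y_1,\ldots,Y_n)$, and let $\mu=N(0,\beta^2q)$. By exchangeability, any other $n$ sites have the same law.

\begin{theorem}\label{th:main}
Assume \eqref{eq:AT}. There is a constant $K=K(\beta,h)$ such that, for all $1\le n\le N$,
\[
W_2^2(\mu_{N,n},\mu^{\otimes n})\le K\frac nN,\qquad\quad \TV^2(\mu_{N,n},\mu^{\otimes n})\le K\frac nN .
\]
\end{theorem}

We prove this in Section \ref{se:main}. Since $\tanh$ is injective, the total variation bound applies equally to $(m_1,\ldots,m_n)$. The case $n=N$ of the Wasserstein bound gives the announced form of \eqref{eq:Tal}.

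\begin{corollary}\label{co:coupling}
Assume \eqref{eq:AT}. On an extension of the probability space there are iid standard Gaussians $z_1,\ldots,z_N$ such that
\[
\E\sum_{i\in S}\big(m_i-\tanh(h+\beta\sqrt q\,z_i)\big)^2\le K\frac{|S|}N\qquad\text{for every }S\subset\{1,\ldots,N\}.
\]
\end{corollary}

The range $n=o(N)$ cannot be enlarged, for any choice of parameters. The following is proved in Section \ref{se:sharp}.

\begin{proposition}\label{pr:sharp}
Assume \eqref{eq:AT}. If $n=n(N)\le N$ satisfies $\liminf_N n/N>0$, then
\[
\liminf_{N\to\infty}\TV(\mu_{N,n},\mu^{\otimes n})>0,\qquad \liminf_{N\to\infty}W_2(\mu_{N,n},\mu^{\otimes n})>0.
\]
\end{proposition}

\begin{remark}[Sharpness]
Together, these results show that each of the two distances tends to zero if and only if $n/N\to0$, and that the bounded total error in Corollary \ref{co:coupling} is of the optimal order at the level of the fields. We do not claim that the rate in Theorem \ref{th:main} is optimal when $n\ll N$, and we do not treat the critical line $\alpha=1$. When $h=0$ there is nothing to prove, because $m=0$.
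\end{remark}

\subsection{Integration by parts for the effective fields}

The measure $\mu^{\otimes N}$ is characterized by the identity $\E[Y\cdot\varphi(Y)]=\beta^2q\,\E\,\dv\varphi(Y)$. The main step toward Theorem \ref{th:main} is that $Y=(Y_1,\ldots,Y_N)$ satisfies this identity up to a dimension-free error. By a \emph{test field} we mean a smooth bounded vector field with bounded derivative.

\begin{theorem}\label{th:Stein}
Assume \eqref{eq:AT}. There are a random vector $A$ and a random matrix $B$ with $\E|A|^2+\E|B|^2\le K(\beta,h)$ such that, for every test field $\varphi:\R^N\to\R^N$,
\begin{equation}\label{eq:Stein}
\E\big[Y\cdot\varphi(Y)-\beta^2q\,\dv\varphi(Y)\big]=\E\Big[A\cdot\varphi(Y)+\sum_{k,i=1}^NB_{ki}\,\partial_k\varphi_i(Y)\Big].
\end{equation}
The law of $(Y,A,B)$ is invariant under permutations of the sites.
\end{theorem}

The proof occupies Section \ref{se:Stein}, and we outline it here. Set
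\[
\ds=\sigma-m,\qquad C=\av{\ds\otimes\ds},\qquad D_i=1-m_i^2,\qquad D=\mathrm{diag}(D_i),\qquad v=\beta^2(1-q).
\]
Perturbing $G$ in the direction $P_i=(e_im^\top+me_i^\top)/N$ acts like an external field at site $i$, so the response of $Y$ is approximately $\beta qD^{-1}Ce_i$. To turn this into a multiple of $e_i$ we have to invert $D^{-1}C$. We show in Proposition \ref{pr:TAP} that
\begin{equation}\label{eq:inverse}
\E\big|D^{-1}C\big(I+(v-\beta G)D\big)-I\big|^2\le K.
\end{equation}
The approximate inverse is affine in $G$, and the part which is linear in $G$ can be supplied by the infinitesimal rotation of $G$ in the plane spanned by $e_i$ and $m$. A cancellation then shows that the resulting correction to $P_i$ is almost divergence-free for the law of $G$.

Estimate \eqref{eq:inverse} is a form of the Thouless--Anderson--Palmer (TAP) equation for the two-point function. Equations of this kind were proved at sufficiently high temperature in \cite{ABSY}, and the zero-field case of \eqref{eq:inverse} is due to El Alaoui and Gaitonde \cite{EG}. We need it under \eqref{eq:AT} alone and with the unbounded weight $D^{-1}$, so we give a full proof.

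\subsection{Relation to earlier work}

To our knowledge, earlier results on the joint law of the magnetizations concern either a fixed number of sites or averages over sites. The first group includes \eqref{eq:Tal} and its $p$-spin analogue \cite{MC}. Chatterjee \cite{Cha} introduced Stein's method to the subject, to study local fields under the Gibbs measure for fixed disorder; see also \cite{Chen}. In contrast, the randomness in \eqref{eq:Stein} is that of the disorder.

The second group is based on Bolthausen's iteration for the TAP equations \cite{Bol}. Chen and Tang \cite{CT} proved that it approximates $m$ when the overlap concentrates, with Euclidean error $o(\sqrt N)$. This identifies the empirical distribution of the magnetizations, but it gives no information in total variation. For a fixed number of iterations, finite collections of effective fields were treated by Stein's method in \cite{GSS}, and Reeves \cite{Ree} coupled the full iterates of such algorithms with a conditionally Gaussian process with dimension-free error. Corollary \ref{co:coupling} achieves a dimension-free error for the true Gibbs magnetizations.

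The only non-elementary fact about the SK model that we import is due to Kusuoka and Nakajima \cite[Sections 1.3 and 3]{KN}. Let $\sigma^1,\sigma^2,\ldots$ be independent samples (replicas) from the Gibbs measure, let $R_{ab}=\sigma^a\cdot\sigma^b/N$, and let $\nu=\E\av\cdot$. They show that for each $\delta>0$ there is $c>0$ such that
\begin{equation}\label{eq:KN}
\nu(|R_{12}-q|\ge\delta)\le c^{-1}e^{-cN},
\end{equation}
uniformly over compact subsets of $\{\beta,h>0:\alpha<1\}$.

\section{Proof of Theorem \ref{th:Stein}}\label{se:Stein}

We may assume that $N$ is large. The constants implicit in $\lesssim$ and $O(\cdot)$ do not depend on $N$ or on the sites involved, and they are locally uniform in $(\beta,h)$. For a random variable $X$, which may be tensor-valued and may depend on replicas, we write
\[
X=O_*(u)\ \text{ if }\ \|X\|_{L^p}\lesssim_p u\ \text{ for all }p<\infty,\qquad X=O_2(u)\ \text{ if }\ \|X\|_{L^2}\lesssim u .
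\]
Recall that $\|G\|_{\mathrm{op}}=O_*(1)$ and $\PP(\|G\|_{\mathrm{op}}>3)\le e^{-cN}$. Hence multiplication by $\|G\|_{\mathrm{op}}$ preserves a bound $X=O_2(u)$ with $u\ge1$, provided that $X=O_*(N^k)$ for some $k$. This proviso will always be evident.

Set $r=\E\tanh^4(h+\beta\sqrt qZ)$. Then $\alpha=\beta^2(1-2q+r)$, and since $r<q$,
\[
\alpha':=\beta^2(1-4q+3r)<\alpha<1 .
\]
The number $\alpha'$ is the derivative of the fixed point map which defines $q$, so $q$ is a $C^1$ function of $\beta$. Deleting a spin yields the SK model with $N-1$ spins at inverse temperature $\beta\sqrt{1-1/N}$, which changes $q$ by $O(1/N)$. By local uniformity, each estimate that we prove is then also available for this smaller system.

\subsection{Overlap estimates}

Put $Q_{ab}=R_{ab}-q$ for $a\ne b$, $\varepsilon_a=\sigma_N^a$, and $Q^-_{ab}=Q_{ab}-\varepsilon_a\varepsilon_b/N$. We use Talagrand's cavity interpolation \cite[Section 1.6]{Tal}, and the next two lemmas follow the pattern of \cite[Sections 1.8 and 1.10]{Tal}. For $t\in[0,1]$, define $\nu_t$ like $\nu$ but with the field $\beta\sum_{k<N}G_{Nk}\sigma_k$ on the last spin replaced by $\beta\sqrt t\sum_{k<N}G_{Nk}\sigma_k+\beta\sqrt{(1-t)q}\,Z$. For a nonrandom function $f$ of $\ell$ replicas, Gaussian integration by parts gives
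\begin{equation}\label{eq:interp}
\frac{d}{dt}\nu_t(f)=\beta^2\sum_{c<d\le\ell+2}\omega_{cd}\,\nu_t(f\varepsilon_c\varepsilon_dQ^-_{cd}).
\end{equation}
Here $\omega_{cd}=1$ if $d\le\ell$, $\omega_{c,\ell+1}=-\ell$, $\omega_{\ell+1,\ell+2}=\ell(\ell+1)/2$, and the other coefficients vanish. In particular, $\nu_t(f)\lesssim\nu(f)$ for $f\ge0$. Under $\nu_0$ the $\varepsilon_a$ are independent of the other spins, and given $Z$ they are iid with mean $\tanh(h+\beta\sqrt qZ)$.

Let $P$ be a fixed homogeneous polynomial of degree $j\ge1$ in $(Q_{cd})_{c<d\le\ell}$, and let $a<b\le\ell$. With $\Delta=N^{-1/2}+\sum_{c<d\le\ell+4}|Q_{cd}|$, we claim that
\begin{equation}\label{eq:cavity}
\nu(Q_{ab}P)=\nu(L_{ab}P)+\frac1N\sum_{c<d\le \ell}\nu\big((\varepsilon_a\varepsilon_b-q)\varepsilon_c\varepsilon_d\,\partial_{cd}P\big)+O\big(\nu(\Delta^{j+2})\big),
\end{equation}
where
\[
L_{ab}=\beta^2\sum_{c<d\le\ell+2}\omega_{cd}\,\nu_0\big((\varepsilon_a\varepsilon_b-q)\varepsilon_c\varepsilon_d\big)\,Q_{cd}.
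\]
Indeed, by symmetry between the sites, the left-hand side is $\nu((\varepsilon_a\varepsilon_b-q)P)$. Replacing $P$ by $P^-=P(Q^-)$ produces the middle term, up to an admissible error. The function $t\mapsto\nu_t((\varepsilon_a\varepsilon_b-q)P^-)$ vanishes at $0$, its derivative at $0$ is $\nu_0(L_{ab}^-P^-)$, and its second derivative is $O(\nu(\Delta^{j+2}))$. One more use of \eqref{eq:interp}, together with $1/N\le\Delta^2$, replaces $\nu_0(L^-_{ab}P^-)$ by $\nu(L_{ab}P)$.

The second moment in the next lemma is contained in \cite[Theorem 1.1]{KN}, and the same bootstrap gives all moments.

\begin{lemma}\label{le:moments}
We have $Q_{12}=O_*(N^{-1/2})$.
\end{lemma}

\begin{proof}
Fix an integer $p\ge1$, and take $P=Q_{12}^{2p-1}$ and $\ell=4$. Let $x,y,z$ denote $\nu(Q_{ab}P)$ for $ab=12,13,34$, respectively. With $c_2=\beta^2(1-q^2)$, $c_1=\beta^2(q-q^2)$ and $c_0=\beta^2(r-q^2)$, symmetry between replicas gives
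\[
\begin{pmatrix}\nu(L_{12}P)\\ \nu(L_{13}P)\\ \nu(L_{34}P)\end{pmatrix}
=\begin{pmatrix}c_2&-4c_1&3c_0\\ c_1&c_2-2c_1-3c_0&6c_0-3c_1\\ c_0&4c_1-8c_0&c_2-8c_1+10c_0\end{pmatrix}
\begin{pmatrix}x\\y\\z\end{pmatrix}.
\]
In the coordinates $(x-2y+z,\,y-z,\,z)$ this matrix is triangular with diagonal $(\alpha,\alpha',\alpha')$, so $1$ is not an eigenvalue. Thus \eqref{eq:cavity} yields
\[
\nu(Q_{12}^{2p})\lesssim N^{-1}\nu(Q_{12}^{2p-2})+\nu(|Q_{12}|^{2p+1})+N^{-p-1/2}.
\]
By \eqref{eq:KN}, the middle term is at most $\delta\nu(Q_{12}^{2p})+O(e^{-cN})$. Choose $\delta$ small enough to absorb it, and conclude by induction on $p$.
\end{proof}

Certain third moments are smaller than Lemma \ref{le:moments} suggests. Call a polynomial in $(Q_{cd})_{c<d}$ \emph{balanced} if it vanishes whenever all of its variables are equal.

\begin{lemma}\label{le:third}
Let $U=Q_{13}-Q_{14}-Q_{23}+Q_{24}$. For fixed balanced polynomials $V$ and $W$, we have $\nu(UVW)=O(N^{-2})$.
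\end{lemma}

\begin{proof}
By Lemma \ref{le:moments} we may replace $V$ and $W$ by their linear parts, whose coefficients sum to zero. The number $\beta^2\nu_0((\varepsilon_1-\varepsilon_2)(\varepsilon_3-\varepsilon_4)\varepsilon_c\varepsilon_d)$ equals $\alpha$ for $cd=13,24$, equals $-\alpha$ for $cd=14,23$, and vanishes otherwise. Hence $L_{13}-L_{14}-L_{23}+L_{24}=\alpha U$. By \eqref{eq:cavity} with $P=VW$, it follows that $(1-\alpha)\nu(UVW)$ is, up to $O(N^{-2})$, a sum of terms $N^{-1}\nu(\phi V)$ and $N^{-1}\nu(\phi W)$, where $\phi$ is a bounded function of the $\varepsilon_a$. By \eqref{eq:interp},
\[
\nu(\phi V)=\nu_0(\phi)\,\nu_0(V^-)+O(1/N).
\]
Finally, $\nu_0(V^-)=0$ by symmetry between replicas. The same applies to $W$.
\end{proof}

We will use these lemmas through the following three functions of $\sigma$:
\[
\F=\{\,\ds\otimes\ds,\ \ \ds\cdot m,\ \ \ds\cdot Gm\,\}.
\]
Also set $q_N=|m|^2/N$, $\kappa_N=m\cdot Gm/N$ and $\kappa=2\beta q(1-q)$.

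\begin{proposition}\label{pr:thermal}
We have $q_N-q=O_*(N^{-1/2})$, $\kappa_N-\kappa=O_*(N^{-1/2})$ and $C=O_*(\sqrt N)$. Moreover, for each $F\in\F$,
\begin{equation}\label{eq:thermal}
F(\sigma^1)\cdot F(\sigma^2)=O_*(N),\qquad \av{\ds\otimes F}=O_2(\sqrt N).
\end{equation}
\end{proposition}

\begin{proof}
Let $Z_{ab}=\sigma^a\cdot G\sigma^b/N$. For fixed configurations, the covariances with respect to the disorder are
\[
\Cov(Z_{ab},Z_{cd})=\frac{R_{ac}R_{bd}+R_{ad}R_{bc}}N,\qquad \Cov(Z_{ab},H(\sigma^c))=\beta R_{ac}R_{bc}.
\]
With $X=Z_{12}-\kappa$, Gaussian integration by parts therefore gives
\[
\nu(X^{2p})\le\frac{2(2p-1)}N\nu(X^{2p-2})+\nu\big(X^{2p-1}(2\beta R_{12}-2\beta R_{13}R_{23}-\kappa)\big).
\]
By H\"older's inequality and Lemma \ref{le:moments}, $X=O_*(N^{-1/2})$. Now write each occurrence of $m$ as an average over a new replica. Jensen's inequality gives the bounds on $q_N$ and $\kappa_N$, as well as
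\begin{equation}\label{eq:linear}
\ds^1\cdot\ds^2,\quad \ds\cdot m,\quad \ds\cdot Gm\ =\ O_*(\sqrt N).
\end{equation}
This proves the first part of \eqref{eq:thermal}, and also the bound on $C$, because $|C|^2=\av{(\ds^1\cdot\ds^2)^2}$.

For the second part of \eqref{eq:thermal}, introduce replicas in the same way to write
\[
\E|\av{\ds\otimes F}|^2=\nu\big((\ds^1\cdot\ds^3)\,F(\sigma^1)\cdot F(\sigma^3)\big)=N^3\nu(UVW).
\]
For $F=\ds\otimes\ds$, the factors $V$ and $W$ are copies of $U$ in which replicas $2$ and $4$ are replaced by new ones. For $F=\ds\cdot m$, they are $R_{15}-R_{65}$ and $R_{37}-R_{87}$. In both cases Lemma \ref{le:third} applies.

For $F=\ds\cdot Gm$ we have $V=Z_{15}-Z_{65}$ and $W=Z_{37}-Z_{87}$. Put
\[
V_c=\Cov(V,H(\sigma^c))=\beta(R_{1c}-R_{6c})R_{5c},\qquad W_c=\beta(R_{3c}-R_{8c})R_{7c},
\]
where $R_{cc}=1$. Integrating by parts twice, we find
\[
\nu(UVW)=\nu\bigg(U\Big[\Cov(V,W)+\Big(\sum_{c\le8}V_c-8V_9\Big)\Big(\sum_{c\le8}W_c-8W_{10}\Big)-4(V_9-V_{10})(W_9-W_{10})\Big]\bigg).
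\]
If all overlaps of distinct replicas are equal, then $V_1+V_6=0$ and every other $V_c$ vanishes, and similarly for $W$. So each of the four factors in parentheses is balanced, and Lemma \ref{le:third} applies to the last two terms. The polynomial $N\Cov(V,W)$ is also balanced, so the first term is $O(N^{-2})$ by Lemma \ref{le:moments}.
\end{proof}

\subsection{Removing one spin}\label{se:cavity}

Fix a site $i$, and let $\tau$ be $\sigma$ with its $i$th coordinate set to zero. Let $\av\cdot_0$ be the Gibbs average of the system with site $i$ deleted. A superscript $0$ marks the quantities attached to that system, padded with zeros. Thus $m^0=\av\tau_0$, and $G^0$ is $G$ with its $i$th row and column set to zero. Define
\[
\dt=\tau-m^0,\qquad g=(\beta G_{ik}1_{k\ne i})_{k\le N},\qquad x=g\cdot\dt,\qquad y=g\cdot m^0 .
\]
We write $\E_g$ and $\|\cdot\|_{p,g}$ for the expectation and the $L^p$ norm over the $i$th row of $G$, which is independent of $\av\cdot_0$. For $t\in\mathbb C$, let
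\[
\eta_t=e^{tx-t^2v/2}-1-tx,\qquad \eta_t'=\partial_t\eta_t=(x-tv)e^{tx-t^2v/2}-x,
\]
and abbreviate the values at $t=\pm1$ by $\eta_\pm$ and $\eta'_\pm$. The Gibbs average conditioned on $\sigma_i=\pm1$ is
\begin{equation}\label{eq:pm}
\av f_\pm=z_\pm^{-1}\av{f\,(1\pm x+\eta_\pm)}_0,\qquad z_\pm=1+\av{\eta_\pm}_0\ge e^{-v/2},
\end{equation}
where the inequality is Jensen's. Finally, define
\[
\delta_if=\tfrac12\big(\av f_+-\av f_-\big)=\av{\ds_if}/D_i,\qquad w^i=\delta_i\sigma .
\]
Note that $w^i$ is the $i$th row of $D^{-1}C$.

For two replicas $\tau^1,\tau^2$, the Gaussians $x^1,x^2$ have covariance $\varrho$ and variances $v+b_1$, $v+b_2$, where
\[
\varrho=\frac{\beta^2}N\dt^1\cdot\dt^2,\qquad b=\frac{\beta^2}N|\dt|^2-v=\frac{\beta^2}N\big(Nq-1-|m^0|^2-2\dt\cdot m^0\big).
\]
The quantity $\Theta=|\varrho|+|b_1|+|b_2|$ is bounded, and $\Theta=O_*(N^{-1/2})$ under $\E\av\cdot_0$ by Proposition \ref{pr:thermal} and \eqref{eq:linear}.

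\begin{lemma}\label{le:chaos}
Let $F(\tau)$ take values in a Euclidean space and depend on the disorder only through $G^0$. Write $F^a=F(\tau^a)$. For $p\ge2$ and $\xi\in\{\eta_\pm,\eta_\pm'\}$,
\begin{align}
\|\av{F\xi}_0\|_{p,g}^2&\lesssim\av{F^1\cdot F^2\,(\varrho^2+b_1b_2)}_0+\av{|F^1\cdot F^2|\,\Theta^3}_0\lesssim\av{|F^1\cdot F^2|\,\Theta^2}_0,\label{eq:chaos}\\
\|\av{F(\eta_+-\eta_-)}_0\|_{p,g}^2&\lesssim\av{|F^1\cdot F^2|\,\Theta^3}_0.\label{eq:odd}
\end{align}
\end{lemma}

\begin{proof}
Let $x_{(j)}$ be the $j$th Wick power of $x$, so that $\E_gx^1_{(j)}x^2_{(k)}=1_{j=k}\,j!\,\varrho^j$. Then
\[
\eta_t=(e^{t^2b/2}-1)(1+tx)+e^{t^2b/2}\sum_{j\ge2}\frac{t^j}{j!}x_{(j)}.
\]
Gaussian hypercontractivity states that $\|f\|_p^2\le\sum_j(p-1)^j\|f_j\|_2^2$, where the $f_j$ are the chaos components of $f$. This holds for Hilbert space valued $f$, because the Ornstein--Uhlenbeck semigroup is positive. With $s=(p-1)|t|^2$, it follows that $\|\av{F\eta_t}_0\|^2_{p,g}\le\av{F^1\cdot F^2\,\psi}_0$, where
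\begin{align*}
\psi&=(e^{t^2b_1/2}-1)(e^{\bar t^2b_2/2}-1)(1+s\varrho)+e^{(t^2b_1+\bar t^2b_2)/2}(e^{s\varrho}-1-s\varrho)\\
&=\tfrac14|t|^4b_1b_2+\tfrac12s^2\varrho^2+O(\Theta^3),\qquad |t|\le2 .
\end{align*}
The averages $\av{F^1\cdot F^2\,b_1b_2}_0$ and $\av{F^1\cdot F^2\varrho^2}_0$ are squared norms, hence nonnegative. This proves \eqref{eq:chaos} for every $\eta_t$ with $|t|\le2$, and Cauchy's integral formula extends it to $\eta'_\pm$. In $\eta_+-\eta_-$ only the odd chaoses remain, and their contribution to $\psi$ is $O(\Theta^3)$. This gives \eqref{eq:odd}.
\end{proof}

Taking $F=1$ and $F=\dt$ in \eqref{eq:chaos}, and using $C^0=O_*(\sqrt N)$, we obtain
\begin{equation}\label{eq:crude}
\av\xi_0=O_*(N^{-1/2}),\qquad\av{\dt\xi}_0=O_*(N^{-1/4}),\qquad \av{\dt x}_0=C^0g=O_*(1).
\end{equation}
By \eqref{eq:pm}, it follows that
\begin{equation}\label{eq:w}
\av\dt_\pm=O_*(1),\qquad w^i=O_*(1),\qquad m-m^0=O_*(1).
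\end{equation}
Next, let $\Lambda=\av{\cosh(h+g\cdot\tau)}_0$, which satisfies $\|\Lambda\|_{p,g}\lesssim1$ for every $p$. The Gibbs probabilities of $\sigma_i=\pm1$ are $\av{e^{\pm(h+g\cdot\tau)}}_0/2\Lambda$, and the Gibbs law of $\tau$ has density at least $1/\Lambda$ with respect to $\av\cdot_0$. Since $D_k$ is four times the product of the probabilities of $\sigma_k=1$ and $\sigma_k=-1$, we get
\begin{equation}\label{eq:weights}
D_i^{-1}\le\Lambda^2=O_*(1),\qquad D_k^{-1}\le\Lambda^2(D_k^0)^{-1}\quad\text{for }k\ne i .
\end{equation}

\begin{lemma}\label{le:delta}
For each $F\in\F$ we have $\delta_iF=O_2(1)$.
\end{lemma}

\begin{proof}
We first check that $\delta_iF=\delta_iF^0+O_*(1)$. On $\{\sigma_i=\pm1\}$ we have $\ds=\dt+(m^0-m\pm e_i)$, so for $F=\ds\otimes\ds$ this follows from \eqref{eq:w}. In the other two cases the differences are $w^i\cdot(m-m^0)$ and $w^i\cdot(Gm-G^0m^0)$. Both are $O_*(1)$, since $Gm-G^0m^0=G(m-m^0)+(y/\beta)e_i$.

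Next, \eqref{eq:pm} gives
\[
\av{F^0}_\pm-\av{F^0}_0=z_\pm^{-1}\big(\pm\av{F^0x}_0+\av{F^0\eta_\pm}_0-\av{F^0}_0\av{\eta_\pm}_0\big).
\]
The last two terms are $O_*(1)$, by \eqref{eq:chaos} and the first part of \eqref{eq:thermal}. The first term is $O_2(1)$ by the second part of \eqref{eq:thermal}, because $\E_g|\av{F^0x}_0|^2=\beta^2|\av{\dt\otimes F^0}_0|^2/N$.
\end{proof}

We can now prove the TAP equations in the form that we need. The first is the classical one, for which see \cite[Section 1.7]{Tal} and \cite{Cha}, and the third implies \eqref{eq:inverse}.

\begin{proposition}\label{pr:TAP}
Let $M=I+(v-\beta G)D$. For each $i$,
\begin{align}
Y_i-\beta(Gm)_i+vm_i&=O_*(N^{-1/2}),\label{eq:T1}\\
\beta(CG)_{ii}-vD_i&=O_*(N^{-1/2}),\label{eq:T2}\\
D^{-1}CMe_i-e_i&=O_2(N^{-1/2}).\label{eq:T3}
\end{align}
\end{proposition}

\begin{proof}
Let $\theta=x-v\sigma_i$, so that
\begin{equation}\label{eq:theta}
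\beta(G\sigma)_i-v\sigma_i=y+\theta+\beta G_{ii}\sigma_i .
\end{equation}
On $\{\sigma_i=\pm1\}$ we have $\theta e^{\pm x-v/2}=x+\eta'_\pm$. Hence
\begin{equation}\label{eq:three}
\av\theta_\pm=\frac{\av{\eta'_\pm}_0}{z_\pm},\qquad
\av{\dt\theta}_\pm=\frac{C^0g+\av{\dt\eta'_\pm}_0}{z_\pm},\qquad
\av\dt_\pm=\frac{\pm C^0g+\av{\dt\eta_\pm}_0}{z_\pm}.
\end{equation}
In particular, $\av\theta_\pm=O_*(N^{-1/2})$. Comparing the probabilities of $\sigma_i=\pm1$ also gives
\begin{equation}\label{eq:Y}
Y_i=y+\tfrac12\log(z_+/z_-)=y+O_*(N^{-3/4}),
\end{equation}
by \eqref{eq:odd}. Taking the Gibbs average of \eqref{eq:theta} now proves \eqref{eq:T1}. Taking its Gibbs covariance with $\sigma_i$ shows that the left-hand side of \eqref{eq:T2} equals $D_i(\delta_i\theta+\beta G_{ii})$, which proves \eqref{eq:T2}.

The $i$th coordinate of the left-hand side of \eqref{eq:T3} is $vD_i-\beta(CG)_{ii}$, which we have just bounded. By \eqref{eq:theta}, the other coordinates of $CMe_i$ are those of $D_iJ$, where
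\[
J=(1-\beta G_{ii}D_i)\,\delta_i\dt-\av{\dt\theta}+\av\dt\av\theta .
\]
Let $S=(D^0)^{-1}$, acting on the coordinates other than $i$. Call a random vector $X$ \emph{negligible} if $\E\|X\|_{p,g}^2\lesssim_p1/N$ for every $p\ge2$. Vectors which are $O_*(N^{-1/2})$ are negligible. By H\"older's inequality, negligibility is preserved under multiplication by a scalar whose norms $\|\cdot\|_{p,g}$ are bounded by constants, such as $\Lambda^2$, $z_\pm^{-1}$, $G_{ii}$ or $\av\theta$. In view of \eqref{eq:weights}, it suffices to show that $SJ$ is negligible.

We first show that $\av{F\xi}_0$ is negligible for $F=S\dt$ and $\xi\in\{\eta_\pm,\eta'_\pm\}$. This is where we use the first inequality in \eqref{eq:chaos}. Since $\av{F_kf}_0=\delta_k^0f$ for every $f$, we have
\[
\av{F^1\cdot F^2\varrho^2}_0=\frac{\beta^4}{N^2}\sum_{k\neq i}|\delta^0_k(\dt\otimes\dt)|^2,\qquad
\av{F^1\cdot F^2\,b_1b_2}_0=\frac{4\beta^4}{N^2}\sum_{k\neq i}|\delta_k^0(\dt\cdot m^0)|^2 .
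\]
Both have expectation $O(1/N)$, by Lemma \ref{le:delta} for the smaller system. By the symmetry of $C^0$,
\[
\av{(F^1\cdot F^2)^2}_0=\sum_{j,k\ne i}\frac{(C^0_{jk})^2}{(D^0_jD^0_k)^2}\le\sum_{j,k\ne i}\frac{(C^0_{jk})^2}{(D^0_k)^4}=\sum_{k\ne i}\frac{|w^{0,k}|^2}{(D_k^0)^2}.
\]
This has expectation $O(N)$, by \eqref{eq:w} and \eqref{eq:weights} for the smaller system. Thus $\E\av{|F^1\cdot F^2|\Theta^3}_0\lesssim N^{1/2}N^{-3/2}$, and $\av{F\xi}_0$ is negligible.

Finally, $|SC^0|^2=\sum_k|w^{0,k}|^2=O_*(N)$, so $SC^0g=O_*(1)$. Since $z_\pm^{-1}=1+O_*(N^{-1/2})$, we conclude from \eqref{eq:three} that, up to negligible vectors,
\[
S\av\dt_\pm=\pm SC^0g,\qquad S\av{\dt\theta}_\pm=SC^0g .
\]
The leading terms of $S\delta_i\dt$ and $S\av{\dt\theta}$ therefore cancel. The remaining terms of $SJ$ carry a factor $G_{ii}$ or $\av\theta$, each of which is $O_*(N^{-1/2})$. Hence $SJ$ is negligible.
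\end{proof}

\subsection{Moving one field at a time}

Let $\Xi=\Xi(G)$ be a smooth vector field on the space of symmetric matrices, of polynomial growth together with its derivative, and let $\partial_\Xi$ denote differentiation along it. Gaussian integration by parts reads
\begin{equation}\label{eq:IBP}
\E\,\partial_\Xi f=\E[f\,\Xi^*],\qquad \Xi^*:=\frac N2\tr(G\Xi)-\dv\Xi .
\end{equation}
For a scalar function $f$ we have $(f\Xi)^*=f\,\Xi^*-\partial_\Xi f$. Since $\partial_\Xi m=\frac\beta2\av{\ds\,(\sigma\cdot\Xi\sigma)}$, the response of the effective fields is
\begin{equation}\label{eq:response}
\partial_\Xi Y_k=\beta\,w^k\cdot\Xi m+\frac\beta2\tr(\Gamma_k\Xi),\qquad\Gamma_k:=\delta_k(\ds\otimes\ds).
\end{equation}
Let $E^\pm_{ij}=e_ie_j^\top\pm e_je_i^\top$, and define the translation and rotation fields
\[
P_i=\frac1N\sum_jm_jE^+_{ij},\qquad T_i=\frac1N\sum_jm_j\,[E^-_{ij},G],
\]
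where $[\cdot,\cdot]$ is the commutator. We write $P^*$ for the vector $(P_i^*)_i$ and $\partial_PY$ for the matrix with $(k,i)$ entry $\partial_{P_i}Y_k$, and similarly for other families of fields.

\begin{lemma}\label{le:div}
We have $\beta P^*=Y+O_2(1)$ and $T^*=(1-q)Y+O_2(1)$.
\end{lemma}

\begin{proof}
Since $\ds\cdot\sigma=N-|m|^2-\ds\cdot m$, we have
\begin{equation}\label{eq:self}
\frac1N\av{(\ds\cdot\sigma)\sigma}=(1-q_N)m-\frac{Cm}N=(1-q)m+O_*(1).
\end{equation}
As $(E_{ij}^+)^*=NG_{ij}$, the product rule gives $P^*=Gm-\frac\beta N\av{(\ds\cdot\sigma)\sigma}$. The first claim follows from \eqref{eq:self} and \eqref{eq:T1}.

By orthogonal invariance, $[E^-_{ij},G]^*=0$. Also, $\sigma\cdot[E_{ij}^-,G]\sigma=2\sigma_i(G\sigma)_j-2\sigma_j(G\sigma)_i$. The product rule therefore gives
\[
T^*=\frac\beta NG\av{(\ds\cdot\sigma)\sigma}-\frac\beta N\av{(\ds\cdot G\sigma)\sigma}.
\]
The first term is $\beta(1-q)Gm+O_*(1)$, by \eqref{eq:self}. For the second, expand
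\[
\av{(\ds\cdot G\sigma)\sigma}=\tr(CG)\,m+CGm+\av{(\ds\cdot G\ds)\ds}.
\]
Here $CGm=O_*(N)$. The last term has norm at most $\sqrt N\|G\|_{\mathrm{op}}|\av{\ds^{\otimes3}}|$, which is $O_2(N)$ by \eqref{eq:thermal}. Summing \eqref{eq:T2} over $i$ gives $\beta\,\tr(CG)/N=v(1-q)+O_*(N^{-1/2})$. Altogether, $T^*=(1-q)(\beta Gm-vm)+O_2(1)$, and we conclude by \eqref{eq:T1}.
\end{proof}

\begin{lemma}\label{le:resp}
We have $\partial_PY=\beta qD^{-1}C+O_2(1)$ and $\partial_TY=\beta D^{-1}C(\kappa-qG)+O_2(1)$.
\end{lemma}

\begin{proof}
We insert the following identities into \eqref{eq:response}:
\begin{align*}
P_im&=q_Ne_i+\frac{m_im}N,& \tr(\Gamma_kP_i)&=\frac2N(\Gamma_km)_i,\\
T_im&=(\kappa_N-q_NG)e_i+\frac{m_iGm-(Gm)_im}N,& \tr(\Gamma_kT_i)&=\frac2N(\Gamma_kGm-G\Gamma_km)_i .
\end{align*}
The first terms of $P_im$ and $T_im$ produce the matrices $\beta q_ND^{-1}C$ and $\beta D^{-1}C(\kappa_N-q_NG)$. By \eqref{eq:w}, $D^{-1}C=O_*(\sqrt N)$, so replacing $(q_N,\kappa_N)$ by $(q,\kappa)$ costs $O_*(1)$. Since $|m|^2\le N$, the squares of all of the other terms, summed over $k$ and $i$, are at most a constant times
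\[
\frac{1+\|G\|_{\mathrm{op}}^2}N\sum_k\big((w^k\cdot m)^2+(w^k\cdot Gm)^2+|\Gamma_k|^2\big)=\frac{1+\|G\|^2_{\mathrm{op}}}N\sum_k\sum_{F\in\F}|\delta_kF|^2 .
\]
This has bounded expectation by Lemma \ref{le:delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Stein}]
Define
\[
U_i=T_i-\beta(1-q)P_i,\qquad \Xi_i=P_i+\beta D_iU_i .
\]
By Lemmas \ref{le:div} and \ref{le:resp}, and since $\kappa=2\beta q(1-q)$,
\begin{equation}\label{eq:U}
U^*=O_2(1),\qquad\partial_UY=qD^{-1}C(v-\beta G)+O_2(1).
\end{equation}
Thus, by \eqref{eq:T3},
\[
\partial_\Xi Y=\partial_PY+\beta(\partial_UY)D=\beta qD^{-1}CM+O_2(1)=\beta qI+O_2(1).
\]
On the other hand, $D_i=\cosh^{-2}(h+Y_i)$, so the product rule gives
\[
\Xi_i^*=P_i^*+\beta D_iU_i^*+2\beta m_iD_i\,\partial_{U_i}Y_i .
\]
By \eqref{eq:U} and \eqref{eq:T2}, the vector $(D_i\partial_{U_i}Y_i)_i$ is $O_2(1)$. Hence $\beta\,\Xi^*=Y+O_2(1)$.

Now apply \eqref{eq:IBP} to the field $\beta\,\Xi_i$ and the function $\varphi_i(Y)$, and sum over $i$. This yields \eqref{eq:Stein} with
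\[
A=Y-\beta\,\Xi^*,\qquad B=\beta\,\partial_\Xi Y-\beta^2qI,
\]
both of which are $O_2(1)$. The construction commutes with permutations of the sites, which proves the last assertion.
\end{proof}

\section{Proof of Theorem \ref{th:main} and its corollary}\label{se:main}

It remains to convert \eqref{eq:Stein} into distance bounds with no loss in the dimension. In this section $\gamma$ is the standard Gaussian measure on $\R^n$, and $B\cdot\nabla\varphi=\sum_{k,i}B_{ki}\partial_k\varphi_i$.

\begin{lemma}\label{le:Gauss}
Let $X,A\in\R^n$ and $B\in\R^{n\times n}$ be square-integrable random variables. Suppose that, for all test fields $\varphi$,
\begin{equation}\label{eq:approx}
\E[X\cdot\varphi(X)-\dv\varphi(X)]=\E[A\cdot\varphi(X)+B\cdot\nabla\varphi(X)].
\end{equation}
Let $\epsilon^2=\E|A|^2+\E|B|^2$. Then the law $\pi$ of $X$ satisfies $W_2(\pi,\gamma)\le2\epsilon$ and $\TV(\pi,\gamma)\le20\epsilon$.
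\end{lemma}

The Wasserstein bound is an adaptation of an argument of Ledoux, Nourdin and Peccati \cite{LNP}. For total variation we use a weak type inequality, proved by the obstacle method of Ouyang, Spector and Stockdale \cite{OSS}. Gaussian versions of their method appear in \cite{CCLZ,GM}. We include the proof of the variant that we need.

\subsection{A weak type inequality}

Let $\NN=x\cdot\nabla-\sum_k\partial_k^2$. In this subsection all norms refer to $\gamma$. For polynomials $u$ we have $\|\NN u\|_2^2=\|\nabla u\|_2^2+\|\nabla^2u\|_2^2$. Hence, for each $\Phi=(\Phi_1,\Phi_2)\in L^2(\gamma;\R^n\times\R^{n\times n})$, there is a unique mean zero function $\mathcal T\Phi\in L^2(\gamma)$ such that
\[
\int(\NN u)\,\mathcal T\Phi\,d\gamma=\int(\Phi_1\cdot\nabla u+\Phi_2\cdot\nabla^2u)\,d\gamma
\]
for all polynomials $u$. Moreover, $\|\mathcal T\Phi\|_2\le\|\Phi\|_2$.

\begin{lemma}\label{le:weak}
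For $\Phi\in L^2$ and $\lambda>0$, we have $\gamma(|\mathcal T\Phi|>\lambda)\le2\|\Phi\|_1/\lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal L\Psi=((\NN+1)\Psi_1,(\NN+2)\Psi_2)$, and let $\mathcal E$ be the associated coercive bilinear form on $W^{1,2}(\gamma)$. Let $\Psi$ minimize the convex functional
\[
\tfrac12\mathcal E(\Psi,\Psi)+\int(\lambda|\Psi|-\Phi\cdot\Psi)\,d\gamma,
\]
and put $\Omega=\{\Psi\ne0\}$. The optimality condition is $\mathcal L\Psi=\Phi-\chi$, for some $\chi$ with $|\chi|\le\lambda$ and $\chi=\lambda\Psi/|\Psi|$ on $\Omega$. In particular, the components of $\Psi$ lie in the domain $W^{2,2}(\gamma)$ of $\NN$. The first and second derivatives of $\Psi$ therefore vanish almost everywhere outside $\Omega$, and so $\chi=\Phi$ there.

The relation $\nabla\NN=(\NN+1)\nabla$ shows that $\mathcal T\mathcal L\Psi=\nabla^*\Psi_1+\nabla^*\nabla^*\Psi_2$, where $\nabla^*$ is the adjoint of $\nabla$ in $L^2(\gamma)$. This is a differential expression of order two in $\Psi$. Thus $\mathcal T\Phi=\mathcal T\chi$ almost everywhere outside $\Omega$.

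Next, test the optimality condition against $\Psi_s=\Psi/\sqrt{s^2+|\Psi|^2}$. We have $\mathcal E(\Psi,\Psi_s)\ge0$, because the map $\Psi\mapsto\Psi_s$ is monotone and fixes $0$. Letting $s\to0$ gives $\lambda\gamma(\Omega)\le\int_\Omega|\Phi|\,d\gamma$. It follows that $\|\chi\|_2^2\le\lambda\|\chi\|_1\le\lambda\|\Phi\|_1$, and so
\[
\gamma(|\mathcal T\Phi|>\lambda)\le\gamma(\Omega)+\lambda^{-2}\|\mathcal T\chi\|_2^2\le2\|\Phi\|_1/\lambda.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{le:Gauss}}

We may assume that $X$ is bounded. To see this, take a smooth compactly supported $0\le\psi\le1$ which equals $1$ near the origin, put $\psi_L=\psi(\cdot/L)$, and apply \eqref{eq:approx} to $\psi_L^2\varphi$. Under the probability measure proportional to $\psi_L^2(X)\,d\PP$, the identity \eqref{eq:approx} holds with $A$ replaced by $A+2(I+B^\top)\nabla\psi_L(X)/\psi_L(X)$. As $L\to\infty$, the new value of $\epsilon$ tends to the old one, and the new law of $X$ tends to $\pi$ in both distances.

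Let $X_t=e^{-t}X+\sqrt{1-e^{-2t}}\,Z$, where $Z\sim\gamma$ is independent of $(X,A,B)$. For $t>0$, it has a smooth, positive and bounded density $f_t$ with respect to $\gamma$. Apply \eqref{eq:approx} to $x\mapsto e^{-t}\varphi(e^{-t}x+\sqrt{1-e^{-2t}}Z)$ and integrate by parts in $Z$. This shows that $(X_t,e^{-t}A,e^{-2t}B)$ also satisfies \eqref{eq:approx}. Equivalently,
\[
\E[\nabla\log f_t(X_t)\cdot\varphi(X_t)]=\E\Big[\Big(e^{-t}A+\frac{e^{-2t}}{\sqrt{1-e^{-2t}}}B^\top Z\Big)\cdot\varphi(X_t)\Big].
\]
This bounds the relative Fisher information of $X_t$. The distance $W_2(\pi,\gamma)$ is at most the time integral of the square root of this information \cite{OV}, and so
\[
W_2(\pi,\gamma)\le\epsilon\int_0^\infty\Big(e^{-t}+\frac{e^{-2t}}{\sqrt{1-e^{-2t}}}\Big)dt=2\epsilon .
\]

By lower semicontinuity, it suffices to prove the total variation bound for $X_t$ with $t>0$ fixed. Write $f=f_t$, and let $d=\int(1-f)_+\,d\gamma=\int(f-1)_+\,d\gamma$ be the distance in question. Define
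\[
\Phi(x)=f(x)\,\E[(e^{-t}A,e^{-2t}B)\,|\,X_t=x].
\]
Then $\int|\Phi|^2f^{-1}d\gamma\le\epsilon^2$, and $\Phi\in L^2(\gamma)$ because $f$ is bounded. By truncation, the identity \eqref{eq:approx} for $X_t$ extends to $\varphi=\nabla u$ with $u$ a polynomial. It then states that $f-1=\mathcal T\Phi$.

Split $\Phi$ into $\Phi'=\Phi1_{f\le2}$ and $\Phi''=\Phi1_{f>2}$. Since $f\le2(f-1)$ on $\{f>2\}$,
\[
\|\Phi'\|_2\le\sqrt2\,\epsilon,\qquad\|\Phi''\|_1\le\epsilon\Big(\int_{f>2}f\,d\gamma\Big)^{1/2}\le\epsilon\sqrt{2d}.
\]
We have $(1-f)_+\le|\mathcal T\Phi'|+\min(1,|\mathcal T\Phi''|)$. By Lemma \ref{le:weak} and the inequality $\min(1,s)\le s^{2/3}$,
\[
d\le\sqrt2\,\epsilon+\int_0^1\Big(\frac{2\epsilon\sqrt{2d}}\lambda\Big)^{2/3}d\lambda=\sqrt2\,\epsilon+6\,\epsilon^{2/3}d^{1/3}.
\]
This forces $d\le20\epsilon$. \hfill\qedsymbol

\subsection{Completing the proof}

In \eqref{eq:Stein}, take fields $\varphi$ which depend only on the first $n$ coordinates and whose last $N-n$ components vanish. Then $X=(Y_1,\ldots,Y_n)/(\beta\sqrt q)$ satisfies \eqref{eq:approx}, with constant multiples of $(A_i)_{i\le n}$ and $(B_{ki})_{k,i\le n}$. By permutation invariance,
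\[
\E\sum_{i\le n}A_i^2+\E\sum_{k,i\le n}B_{ki}^2\le\frac nN\big(\E|A|^2+\E|B|^2\big)\lesssim\frac nN .
\]
Theorem \ref{th:main} now follows from Lemma \ref{le:Gauss}.

For Corollary \ref{co:coupling}, take an optimal coupling of $\mu_{N,N}$ and $\mu^{\otimes N}$, and average it over simultaneous permutations of the coordinates. This does not change the marginals, and it gives $\E(Y_i-\beta\sqrt q\,z_i)^2\le K/N$ for every $i$. It remains to use that $\tanh$ is $1$-Lipschitz. \hfill\qedsymbol

\section{Sharpness proof}\label{se:sharp}

The reason for Proposition \ref{pr:sharp} is that the fields share the random variance $\beta^2q_N$, whose fluctuations become visible in a sample of size proportional to $N$. We isolate this effect with a suitable test function. Let $\phi(u)=\tanh(h+u)$, and choose $f\in C_c^\infty(\R)$ such that
\begin{equation}\label{eq:f}
\int f\,d\mu=\int f\phi^2\,d\mu=\int(f\phi)'\,d\mu=0,\qquad\int f''\,d\mu=1 .
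\end{equation}
This is possible because, up to constant factors, these are the integrals of $f$ against the linearly independent functions $1$, $\phi(u)^2$, $u\phi(u)$ and $u^2-\beta^2q$.

\begin{lemma}\label{le:sharp}
As $N\to\infty$,
\[
\E\big[f(Y_1)(|m|^2-Nq)\big]=\frac{\beta^2}{2N}\E\big(|m|^2-Nq\big)^2+o(1).
\]
\end{lemma}

\begin{proof}
We use the notation of Section \ref{se:cavity} with $i=1$, and put $F=\dt\cdot m^0$. Since $|m|^2-Nq=O_*(\sqrt N)$, by \eqref{eq:Y} we may replace $f(Y_1)$ with $f(y)$. By \eqref{eq:linear},
\[
|C^0m^0|^2=\av{(\dt^1\cdot\dt^2)F^1F^2}_0=O_*(N^{3/2}),
\]
so $g\cdot C^0m^0=O_*(N^{1/4})$. Lemma \ref{le:chaos} gives $\av{F\eta_\pm}_0=O_*(1)$ and $\av{F(\eta_+-\eta_-)}_0=O_*(N^{-1/4})$. Combining these bounds with \eqref{eq:crude} and \eqref{eq:three}, we obtain, up to errors $O_*(N^{-1/4})$,
\[
m_1=\phi(y),\qquad\av\dt=\phi(y)\,C^0g,\qquad m^0\cdot\av\dt=\phi(y)\,g\cdot C^0m^0+\av{F\eta_+}_0 .
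\]
Since $|m|^2=|m^0+\av\dt|^2+m_1^2$, it follows that
\begin{equation}\label{eq:increment}
|m|^2-|m^0|^2=\phi(y)^2(1+|C^0g|^2)+2\phi(y)\,g\cdot C^0m^0+2\av{F\eta_+}_0+O_*(N^{-1/4}).
\end{equation}

We claim that $\E[f(y)(|m|^2-|m^0|^2)]\to0$. Under $\E_g$, the variable $y$ is a centered Gaussian of variance $\beta^2q+\zeta$, where $\zeta=\beta^2(|m^0|^2-Nq)/N=O_*(N^{-1/2})$. By \eqref{eq:f},
\[
\E_gf(y)=\zeta/2+O(\zeta^2),\qquad\E_g(f\phi^2)(y)=O(|\zeta|),\qquad\E_g(f\phi)'(y)=O(|\zeta|).
\]
Let $c=\E_g[xy]=\beta^2F/N$. Gaussian integration by parts and a Gaussian change of measure give
\begin{align*}
\E_g[(f\phi^2)(y)|C^0g|^2]&=\frac{\beta^2}N|C^0|^2\,\E_g(f\phi^2)(y)+\frac{\beta^4}{N^2}|C^0m^0|^2\,\E_g(f\phi^2)''(y)=O_*(N^{-1/2}),\\
\E_g[(f\phi)(y)\,g\cdot C^0m^0]&=\frac{\beta^2}N\av{F^2}_0\,\E_g(f\phi)'(y)=O_*(N^{-1/2}),\\
\E_g[f(y)\eta_+]&=e^{b/2}\,\E_gf(y+c)-\E_gf(y)-c\,\E_gf'(y)=O_*(N^{-1}),
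\end{align*}
where $F^2$ in the second line is the square of $F$. As $F=O_*(\sqrt N)$, the claim follows from \eqref{eq:increment}. What remains is
\[
\E\big[f(y)(|m^0|^2-Nq)\big]=\frac{\beta^2}{2N}\E\big(|m^0|^2-Nq\big)^2+O(N^{-1/2}).
\]
On the right we may replace $m^0$ by $m$ at a cost $o(1)$, since \eqref{eq:increment} is $O_*(N^{1/4})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sharp}]
Suppose that one of the two distances tends to zero along a subsequence, and work along that subsequence. Let
\[
u_i=f(Y_i),\qquad t_i=\phi(Y_i)^2-q,\qquad \bar u=\frac1{\sqrt n}\sum_{i\le n}u_i,\qquad\bar t=\frac1{\sqrt n}\sum_{i\le n}t_i .
\]
Under $\mu^{\otimes n}$, the variables $\bar u$ and $\bar t$ are centered and uncorrelated by \eqref{eq:f}, and $\bar t$ has variance $s^2:=\Var_\mu(\phi^2)>0$. We claim that, under $\mu_{N,n}$,
\begin{equation}\label{eq:limits}
\E[\bar u\,\bar t\,]\to0,\qquad\E[\bar t^{\,2}]\to s^2 .
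\end{equation}
Both $\bar u$ and $\bar t$ are $O(1)$-Lipschitz functions of $(Y_1,\ldots,Y_n)$, so this is immediate if $W_2\to0$. If $\TV\to0$, it suffices to check uniform integrability, which is clear under $\mu^{\otimes n}$. Under $\mu_{N,n}$, Theorem \ref{th:main} gives $\bar u=O_2(1)$. By exchangeability and Hoeffding's inequality for sampling without replacement,
\[
\sum_{i\le n}t_i=\frac nN\big(|m|^2-Nq\big)+O_*(\sqrt n),
\]
so $\bar t=O_*(1)$. This proves \eqref{eq:limits}.

By exchangeability, $\E[\bar u\,\bar t\,]=\E[u_1t_1]+(n-1)\E[u_1t_2]$, and similarly for $\E[\bar t^{\,2}]$. The case $n=1$ of Theorem \ref{th:main} gives $\E[u_1t_1]\to0$ and $\E[t_1^2]\to s^2$. Since $n/N$ is bounded below, \eqref{eq:limits} implies that $N\E[u_1t_2]\to0$ and $N\E[t_1t_2]\to0$. Therefore
\[
\E\big[f(Y_1)(|m|^2-Nq)\big]\to0,\qquad\frac1N\E\big(|m|^2-Nq\big)^2\to s^2>0,
\]
which contradicts Lemma \ref{le:sharp}.
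\end{proof}

\end{document}
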